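\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spann}{span}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Infinite Pickrell Measures and Gram Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov's theorem identifies the ergodic decomposition of an infinite Pickrell measure with an infinite determinantal measure, a finite-rank perturbation of the Bessel point process. This note gives a short proof. We show that integrals of multiplicative functionals against the decomposing measure are Gram determinants of one explicit sequence of functions. The vanishing of the Gaussian parameter and the determinantal structure are both read off from this formula.
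\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of the main results.}
The Pickrell measure $\mu^{(s)}$ is a unitarily-invariant measure on infinite complex matrices, of infinite mass when $s\le-1$. Its ergodic components are labelled by asymptotic eigenvalues $x_1\ge x_2\ge\dots\ge0$ and an asymptotic trace $\gamma\ge\sum x_i$. Theorem~\ref{main} of Section~4 says that the Gaussian parameter $\gamma-\sum x_i$ vanishes almost everywhere, and that the configuration $\{x_i\}$ is distributed according to an infinite determinantal measure $\BB^{(s)}$.

Borodin and Olshanski \cite{BO} raised the problem of decomposing such infinite measures. The theorem was announced by Bufetov in \cite[Theorem 2]{B0} for $s\neq-1,-3,\dots$, and proved by him for all $s\le-1$ in the series \cite{B1,B2,B3}. Explicit kernels were found by Bufetov and Qiu \cite{BQ}. Related results were obtained by Qiu \cite{Q} for Hua--Pickrell measures and by Assiotis \cite{A} for finite inverse Wishart measures. The proof in \cite{B1,B2,B3} constructs $\BB^{(s)}$ abstractly and develops a convergence theory for induced processes and their finite-rank perturbations. It then proves tightness in a space of measures on measures by pointwise estimates of Jacobi polynomials, and reaches the decomposing measure through the asymptotics of Harish-Chandra--Itzykson--Zuber integrals.

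We replace these steps by the computation of one determinant. If $\mubar^{(s)}$ is the decomposing measure, $e_0,e_1,\dots$ are the functions (\ref{ek}) below, and $g$ is a suitable test function, then
$$
\int\prod_i g(x_i)\,d\mubar^{(s)}=c\cdot\det\left(\int_0^\infty g\,e_ke_l\,dx\right)_{k,l\ge0}.
$$
For an $n\times n$ corner of the matrix, the corresponding formula is Andr\'eief's identity. We write it in the basis of orthogonal polynomials in the eigenvalue itself, \emph{numbered from the top degree downwards}. Each basis function then has a limit, and the tail of the determinant is controlled by a sum that telescopes exactly. On the left-hand side, Jensen's inequality justifies the passage to the limit.

Several ingredients come from earlier work. Approximation by corners goes back to Vershik, see \cite{OV}, and the use of a moment bound to exclude the Gaussian parameter to \cite[Section 7]{BO}. The damping factor $e^{-\beta\gamma}$ and the comparison of two Laplace transforms in Subsection~\ref{gauss} appear in \cite{B1,B3}. Our bases are what one gets by iterating the rank-one recurrences for Bessel and Jacobi kernels in \cite{B0,B1}; compare also \cite{Bpalm}. The passage from a Gram determinant to a kernel is the infinite-dimensional form of a standard argument, see \cite{TW2}.

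\subsection{Infinite determinantal measures.}\label{defs}
Let $E=(0,+\infty)$ and $L_2=L_2(E,dx)$. A subset of $E$ is called \emph{bounded} if it is relatively compact in $E$. We write $\Conf(E)$ for the space of locally finite configurations on $E$, and $\Conf(E;A)$ for the set of those contained in $A$. The multiplicative functional of a function $g$ is $\Psi_g(X)=\prod_{x\in X}g(x)$.

Let $\Pi$ be an orthogonal projection in $L_2$ that is locally of trace class, which means that $\chi_S\Pi\chi_S$ is of trace class for bounded $S$. The Macchi--Soshnikov theorem \cite{S} provides a probability measure $\PP_\Pi$ on $\Conf(E)$ such that
\begin{equation}\label{dpp}
\int\Psi_h\,d\PP_\Pi=\det\bigl(1+(h-1)\chi_S\Pi\chi_S\bigr)
\end{equation}
for all Borel $h\colon E\to[0,1]$ equal to $1$ outside a bounded set $S$. These integrals determine the measure.

Take a space $H$ of functions on $E$ and $R>0$, and consider the sets $A=(0,R)\cup B$ with $B$ bounded and Borel. Assume that each $\chi_AH$ is a closed subspace of $L_2$ whose orthogonal projection $\Pi^A$ is locally of trace class. Following \cite{B0}, a measure $\BB$ on $\Conf(E)$ is called the \emph{infinite determinantal measure} $\BB(H,(0,R))$ if
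\begin{enumerate}
\item[(a)] $\BB$-almost every configuration has finitely many particles outside $(0,R)$;
\item[(b)] each set $\Conf(E;A)$ has positive finite measure, and the normalized restriction of $\BB$ to it is $\PP_{\Pi^A}$.
\end{enumerate}
By (b), two such measures are proportional on each of the nested sets $\Conf(E;(0,R'))$, $R'\ge R$, and by (a) these sets cover almost everything. So $\BB$ is unique up to a positive factor. In our case its existence will come out of the proof.

\subsection{The infinite Bessel point process.}
For $a>-1$, the Bessel kernel \cite{TW1} in the variable $x=4/t^2$ is
$$
K^{(a)}(x,x')=\frac{t'J_{a+1}(t')J_a(t)-tJ_{a+1}(t)J_a(t')}{2(x-x')},\qquad t=\frac2{\sqrt x},\quad t'=\frac2{\sqrt{x'}}.
$$
It defines an orthogonal projection in $L_2$, with range denoted by $L^{(a)}$.

Fix $s\le-1$. For $k=0,1,\dots$ put $\nu_k=s+2k+1$, and let $n_s$ be the first index with $\nu_{n_s}>0$; equivalently, $s/2+n_s\in(-1/2,1/2]$. With $\kappa_\nu=\sqrt\nu$ for $\nu>0$ and $\kappa_0=1$, set
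\begin{equation}\label{ek}
e_k(x)=\begin{cases}
x^{-(\nu_k+1)/2},&\nu_k<0,\\[2pt]
\kappa_{\nu_k}\,x^{-1/2}J_{\nu_k}(2/\sqrt x),&\nu_k\ge0,
\end{cases}
\end{equation}
$$
V^{(s)}=\spann(e_0,\dots,e_{n_s-1}),\qquad H^{(s)}=L^{(s+2n_s)}+V^{(s)},
$$
and $\BB^{(s)}=\BB(H^{(s)},(0,R))$. If $s$ is not an odd integer, then $\nu_k=0$ never occurs and $V^{(s)}=\spann(x^{-s/2-1},\dots,x^{-s/2-n_s})$, as in \cite{B0}. For odd $s$ our definition is that of \cite{B1}.

\subsection{Organization of the paper.}
Section 2 treats the Gram determinants. Section 3 recalls the classification of ergodic measures and the existence of the ergodic decomposition, which are needed to state the theorem, and passes to the limit in integrals over matrices. Section 4 states and proves the theorem. Beyond these two recalled results and the Macchi--Soshnikov theorem, we use only classical facts on special functions, matrix integrals and trace ideals. No result of \cite{B0,B1,B2,B3} is assumed, and neither is the decomposition of finite Pickrell measures.

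\section{Gram Determinants}

\subsection{Bessel functions.}

\begin{proposition}\label{bessel}
\begin{enumerate}
\item The functions $e_k$, $k\ge n_s$, form an orthonormal basis of $L^{(s+2n_s)}$.
\item If $(c_k)\in\ell_2$ and $\sum_{k\ge0}c_ke_k$ vanishes almost everywhere on an interval, then all $c_k$ are zero.
\end{enumerate}
\end{proposition}

\begin{proof}
By the power series for $J_\nu$, the function $x^{s/2+1}e_k(x)$ is entire in $y=1/x$, with a zero of order exactly $k$ at $y=0$. For $k\ge n_s$ it is bounded by $\sqrt{\nu_k}\,|y|^ke^{|y|}/\Gamma(\nu_k+1)$. Hence $x^{s/2+1}\sum c_ke_k$ is entire in $y$, and its order of vanishing at $y=0$ is the first $k$ with $c_k\ne0$. This proves (2).

Orthonormality is the classical formula
$$
\int_0^\infty J_\nu(t)J_{\nu'}(t)\frac{dt}t=\frac{\delta_{\nu\nu'}}{2\nu},\qquad \nu,\nu'>0,\quad \nu-\nu'\in2\mathbb Z,
$$
see \cite[\S13.41]{W}. Next, for $\nu>0$ we have
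$$
2(x-x')K^{(\nu\mp1)}(x,x')=\pm\bigl(t'J_\nu(t')J_{\nu\mp1}(t)-tJ_\nu(t)J_{\nu\mp1}(t')\bigr).
$$
With the upper signs this is the definition. With the lower signs it follows from the recurrence $J_{b-1}(t)+J_{b+1}(t)=2bJ_b(t)/t$ for $b=\nu+1$. Subtracting, and using the recurrence for $b=\nu=\nu_k$, we get
$$
K^{(s+2k)}(x,x')-K^{(s+2k+2)}(x,x')=e_k(x)e_k(x'),\qquad k\ge n_s.
$$
For $x\ne x'$ we have $K^{(a)}(x,x')\to0$ as $a\to\infty$. Therefore $K^{(s+2n_s)}(x,x')=\sum_{k\ge n_s}e_k(x)e_k(x')$, which proves (1).
\end{proof}

\subsection{Orthogonal polynomials.}
Let $n$ be large, and put $N=2n+s$ and $w(\lambda)=(1+\lambda)^{-N}$. To an index $0\le k<n$ we attach the degree $j=n-1-k$, so that $\nu=\nu_k$ equals $N-2j-1$. For $\nu\ge0$ consider the Romanovski polynomial \cite{R}
\begin{equation}\label{pj}
p_j(\lambda)=\sum_{r=0}^j(-1)^r\binom jr\binom{j+\nu}{j-r}\lambda^{j-r}
=\binom{j+\nu}{j}\Bigl(\lambda^j-\frac{j^2}{\nu+1}\lambda^{j-1}+\dots\Bigr).
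\end{equation}
Define
$$
e_{k,n}(x)=\begin{cases}
e_k(x)\bigl(1+\frac1{n^2x}\bigr)^{-N/2},&\nu<0,\\[2pt]
\kappa_\nu\, n\,p_j(n^2x)\sqrt{w(n^2x)},&\nu\ge0.
\end{cases}
$$
In both cases $e_{k,n}$ is $\sqrt{w(n^2x)}$ times a polynomial of degree exactly $j$. For $k\ge n$ set $e_{k,n}=0$.

\begin{proposition}\label{poly}
\begin{enumerate}
\item The functions $e_{k,n}$, $n_s\le k<n$, are orthonormal. For each $k\ge n_s$ we have $e_{k,n}\to e_k$ in $L_2$ as $n\to\infty$.
\item For $k<n_s$ we have $e_{k,n}\to e_k$ pointwise, and $|e_{k,n}|\le x^{\alpha}$ for large $n$, with $\alpha=\alpha(k)>-1/2$.
\item For every $M>n_s$ we have
$$
\sum_{k\ge M}\int_0^\infty x\,e_{k,n}^2\,dx\le\frac1{s+2M},
$$
and the same bound holds with $e_k$ in place of $e_{k,n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $p_j(\lambda)=(-1)^j\,{}_2F_1(-j,-j-\nu;1;-\lambda)$. Euler's transformation thus gives the Rodrigues formula
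$$
w\,p_j=(-1)^j\,{}_2F_1(j+1,j+\nu+1;1;-\lambda)=\frac{(-1)^j}{j!}\,\frac{d^j}{d\lambda^j}\,\frac{\lambda^j}{(1+\lambda)^{j+\nu+1}}.
$$
Let $\nu>0$ and $f=f_j\lambda^j+\dots+f_0$. Integrate by parts $j$ times. The boundary terms vanish at $0$ and are $O(\lambda^{-\nu})$ at infinity, so $\int_0^\infty fp_jw\,d\lambda=f_j\,\mathrm B(j+1,\nu)$, where $\mathrm B$ is the beta function. Hence $p_j$ is orthogonal to polynomials of lower degree, and
$$
\int_0^\infty p_j^2w\,d\lambda=\binom{j+\nu}j\mathrm B(j+1,\nu)=\frac1\nu.
$$
This is the orthonormality in (1).

For $\nu\ge0$, formula (\ref{pj}) expresses $e_{k,n}(x)/\kappa_\nu$ as
$$
\Bigl(1+\frac1{n^2x}\Bigr)^{-N/2}\sum_{r=0}^j\frac{(-1)^rx^{-r-(\nu+1)/2}}{r!\,\Gamma(\nu+r+1)}\cdot\frac{\Gamma(j+\nu+1)}{j!\,n^\nu}\Bigl(\frac{j!}{(j-r)!\,n^r}\Bigr)^2.
$$
For fixed $k$, the factors that depend on $n$ are bounded uniformly in $r$ and tend to $1$. So $e_{k,n}\to e_k$ pointwise; this is the Mehler--Heine formula. For $\nu>0$ all these functions have norm $1$, and pointwise convergence then implies convergence in $L_2$. This proves (1).

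For $\nu<0$, claim (2) is clear with $\alpha=-(\nu+1)/2$. For $\nu=0$, which occurs only for odd $s$, we have $p_j(\lambda)=(1+\lambda)^jP_j(\frac{\lambda-1}{\lambda+1})$ with $P_j$ the Legendre polynomial. Bernstein's inequality $\sqrt{1-u^2}\,P_j(u)^2\le1/j$ \cite[Theorem 7.3.3]{Sz} gives $e_{k,n}^2\le n/(2j\sqrt x)$, and we may take $\alpha=-1/4$.

Finally, let $n_s<k<n$. Let $q_j$ and $q_{j+1}$ be the monic multiples of $p_j$ and $p_{j+1}$, whose parameters are $\nu$ and $\nu-2>0$. By (\ref{pj}),
$$
\lambda q_j=q_{j+1}+\Bigl(\frac{(j+1)^2}{\nu-1}-\frac{j^2}{\nu+1}\Bigr)q_j+\text{terms of degree less than $j$}.
$$
Taking the scalar product with $q_j$ and rescaling, we find
$$
\int_0^\infty x\,e_{k,n}^2\,dx=b_k-b_{k+1},\qquad b_k=\frac{(n-k)^2}{n^2(s+2k)}.
$$
For $M<n$ the sum in (3) therefore equals $b_M\le1/(s+2M)$, and for $M\ge n$ it is zero. The bound for $e_k$ follows by Fatou's lemma.
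\end{proof}

\subsection{Convergence of determinants.}
For $C>0$, let $\cG_C$ be the set of Borel functions $g\colon E\to[0,1]$ satisfying
$$
1-Cx\le g(x)\le Ce^{-x/C}.
$$
Given $g\in\cG_C$, define $T_g\colon\ell_2\to L_2$ by $T_g(c_k)=\sqrt g\,\sum c_ke_k$. Since $\sqrt g\,e_k\in L_2$ for $k<n_s$, Proposition~\ref{bessel} shows that $T_g$ is bounded and has range $\sqrt g\,H^{(s)}$. It is also injective, because $g>0$ near zero. Introduce the Gram matrices
$$
G(g)=T_g^*T_g=\Bigl(\int g\,e_ke_l\,dx\Bigr)_{k,l\ge0},\qquad
G_n(g)=\Bigl(\int g\,e_{k,n}e_{l,n}\,dx\Bigr)_{0\le k,l<n}.
$$
We extend $G_n(g)$ to an operator on $\ell_2$ by the identity on the remaining coordinates.

\begin{proposition}\label{conv}
For $g\in\cG_C$, the operator $G(g)-1$ is of trace class, and $G(g)$ is invertible with $\det G(g)>0$. If $g_n\in\cG_C$ tend to $g$ pointwise, then both $\det G_n(g_n)$ and $\det G(g_n)$ tend to $\det G(g)$.
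\end{proposition}

\begin{proof}
Put $m=n_s+1$. Let $U_n,U\colon\ell_2(\{k\ge m\})\to L_2$ send the $k$-th basis vector to $e_{k,n}$ and $e_k$ respectively. These operators have norm at most $1$.

If $\phi_n\to\phi$ pointwise and $|\phi_n|^2\le C'\min(1,x)$, then
\begin{equation}\label{hs}
\phi_nU_n\to\phi U\quad\text{in the Hilbert--Schmidt norm.}
\end{equation}
Indeed, each column converges by Proposition~\ref{poly}(1). By Proposition~\ref{poly}(3), the columns with $k\ge M$ contribute at most $C'/(s+2M)$ to the squared norm of each operator. Taking $\phi_n=\chi_{(\varepsilon,\infty)}$, we see that $U_n^*f\to U^*f$ for $f\in L_2$ vanishing near zero, and hence for all $f\in L_2$.

Split $G_n(g_n)-1$ into blocks according to $k<m$ and $k\ge m$. The lower right block is $-U_n^*(1-g_n)U_n$. It converges in trace norm by (\ref{hs}) with $\phi_n=\sqrt{1-g_n}$. For each $k$ we have $\sqrt{g_n}\,e_{k,n}\to\sqrt g\,e_k$ in $L_2$, by Proposition~\ref{poly}(1),(2) and dominated convergence. Thus the upper left $m\times m$ block converges. The two other blocks consist of the $m$ vectors $U_n^*(g_ne_{k,n})$, $k<m$, which converge in $\ell_2$ to $U^*(ge_k)$. Altogether, $G_n(g_n)-1\to G(g)-1$ in trace norm. The same argument with $e_k$ in place of $e_{k,n}$ applies to $G(g_n)-1$, and the Fredholm determinant is continuous in trace norm.

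Lastly, $G(g)$ is nonnegative, injective, and differs from $1$ by a trace class operator. So it is invertible and its determinant is positive.
\end{proof}

\subsection{From Gram determinants to projections.}

\begin{proposition}\label{proj}
Let $A=(0,R)\cup B$, with $R>0$ and $B$ bounded and Borel. Then $\chi_AH^{(s)}$ is a closed infinite-dimensional subspace of $L_2$, and the orthogonal projection $\Pi^A$ onto it is locally of trace class. For $h$ as in (\ref{dpp}) we have
$$
\frac{\det G(h\chi_A)}{\det G(\chi_A)}=\int\Psi_h\,d\PP_{\Pi^A}.
$$
\end{proposition}

\begin{proof}
Both $\chi_A$ and $h\chi_A$ lie in some $\cG_C$. Write $T=T_{\chi_A}$. Since $T^*T$ is invertible, the range $\chi_AH^{(s)}$ of $T$ is closed and infinite-dimensional, and $\Pi^A=T(T^*T)^{-1}T^*$. For bounded $S$, the operator $\chi_ST$ is Hilbert--Schmidt by Proposition~\ref{poly}(3). Hence $\chi_S\Pi^A\chi_S$ is of trace class. Since $G(h\chi_A)=T^*T+T^*\chi_S(h-1)\chi_ST$, the ratio in question is
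$$
\det\bigl(1+(T^*T)^{-1}T^*\chi_S\cdot(h-1)\chi_ST\bigr)=\det\bigl(1+(h-1)\chi_S\Pi^A\chi_S\bigr).
$$
Here we have interchanged two Hilbert--Schmidt factors.
\end{proof}

\section{Unitarily-Invariant Measures on Infinite Matrices}

\subsection{Pickrell measures and their ergodic components.}
For an infinite complex matrix $z\in\Mat(\mathbb N,\mathbb C)$, let $z^{(n)}$ be its upper left $n\times n$ corner. Let $x_{1,n}\ge\dots\ge x_{n,n}$ be the eigenvalues of $n^{-2}(z^{(n)})^*z^{(n)}$, and put
$$
\gamma_n(z)=\sum_{i\le n}x_{i,n}=\frac1{n^2}\sum_{i,l\le n}|z_{il}|^2.
$$
The Pickrell measure $\mu^{(s)}$ \cite{P1,BO} is defined, up to a positive factor, by the following property: for all large $n$, its image under $z\mapsto z^{(n)}$ is a positive multiple of $\det(1+z^*z)^{-2n-s}dz$. It is invariant under left and right multiplication by $U(\infty)$.

Let $\Omega_P$ be the set of $\omega=(\gamma,x_1,x_2,\dots)$ with $x_1\ge x_2\ge\dots\ge0$ and $\sum x_i\le\gamma<\infty$. By Pickrell's classification \cite{P2}, in the form given in \cite{OV,Ra}, the ergodic $U(\infty)\times U(\infty)$-invariant probability measures $\eta_\omega$ are parametrized by $\omega\in\Omega_P$ in such a way that
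\begin{equation}\label{lln}
\gamma_n(z)\to\gamma,\qquad x_{i,n}(z)\to x_i\ \text{ for all }i,\qquad\text{for $\eta_\omega$-almost every $z$.}
\end{equation}
By \cite{Berg,Bfin}, there is a unique measure $\mubar^{(s)}$ on $\Omega_P$, the \emph{decomposing measure}, such that
\begin{equation}\label{dec}
\mu^{(s)}=\int_{\Omega_P}\eta_\omega\,d\mubar^{(s)}(\omega).
\end{equation}

Let $\conf(\omega)\in\Conf(E)$ be the configuration of the nonzero $x_i$, and write $\Psi_g(\omega)$ for $\Psi_g(\conf(\omega))$. The map $\conf$ is injective on
$$
\Omega_P^0=\Bigl\{\omega\in\Omega_P:\ \gamma=\sum x_i,\ \ x_i>0\text{ for all }i\Bigr\}.
$$

\subsection{Approximation by corners.}

\begin{proposition}\label{jensen}
Let $\beta>0$, and let $h\colon[0,\infty)\to[0,1]$ be continuous and equal to $1$ near zero. Then
$$
\lim_{n\to\infty}\int e^{-\beta\gamma_n}\prod_{i\le n}h(x_{i,n})\,d\mu^{(s)}=\int e^{-\beta\gamma}\,\Psi_h\,d\mubar^{(s)}<\infty.
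$$
\end{proposition}

\begin{proof}
Let $F_n(\omega)$ be the integral of $e^{-\beta\gamma_n}\prod h(x_{i,n})$ against $\eta_\omega$. Choose $i_0$ such that $h=1$ on a neighbourhood of $[0,x_{i_0}]$. By (\ref{lln}), almost surely all factors with $i\ge i_0$ equal $1$ for large $n$. Bounded convergence therefore gives $F_n(\omega)\to e^{-\beta\gamma}\Psi_h(\omega)$.

Fix a large $n_0$. For $n\ge n_0$, the function $\gamma_n$ is the average of $\gamma_{n_0}$ over all permutations of the first $n$ rows and of the first $n$ columns. These permutations preserve $\eta_\omega$, so Jensen's inequality yields
$$
F_n(\omega)\le\int e^{-\beta\gamma_n}\,d\eta_\omega\le\int e^{-\beta\gamma_{n_0}}\,d\eta_\omega.
$$
By (\ref{dec}), the $\mubar^{(s)}$-integral of the right-hand side is $\int e^{-\beta\gamma_{n_0}}d\mu^{(s)}$. This is the integral of a Gaussian against a bounded density on $\Mat(n_0,\mathbb C)$, so it is finite. Dominated convergence and (\ref{dec}) finish the proof.
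\end{proof}

\section{Ergodic Decomposition of Infinite Pickrell Measures}

\subsection{Formulation of the main result.}

\begin{theorem}[Bufetov]\label{main}
Let $s\le-1$. Then
\begin{enumerate}
\item $\mubar^{(s)}(\Omega_P\setminus\Omega_P^0)=0$;
\item for every $R>0$, the image of $\mubar^{(s)}$ under the almost everywhere injective map $\conf$ is the infinite determinantal measure $\BB^{(s)}=\BB(H^{(s)},(0,R))$.
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{The Gram formula.}
By Weyl's integration formula for singular values, the density of $(x_{1,n},\dots,x_{n,n})$ under $\mu^{(s)}$ is proportional to
$$
\prod_{i<l}(x_i-x_l)^2\prod_iw(n^2x_i).
$$
The functions $e_{k,n}$, $k<n$, are $\sqrt{w(n^2x)}$ times polynomials of degrees $n-1,\dots,0$. Hence this density is proportional to $\det(e_{k,n}(x_i))^2$, and Andr\'eief's identity gives
$$
\int\prod_{i\le n}g(x_{i,n})\,d\mu^{(s)}=c_n\det G_n(g),\qquad g\in\cG_C,
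$$
with $c_n>0$ independent of $g$.

Take $g=e^{-\beta x}h$ with $\beta$ and $h$ as in Proposition~\ref{jensen}; such a function lies in some $\cG_C$. The integral converges by Proposition~\ref{jensen}, and the determinant by Proposition~\ref{conv}. For $g=e^{-x}$ both limits are positive and finite, so $c_n$ tends to some $c\in(0,\infty)$. Consequently, for all such $\beta$ and $h$,
\begin{equation}\label{gram}
\int e^{-\beta\gamma}\,\Psi_h\,d\mubar^{(s)}=c\,\det G(e^{-\beta x}h).
\end{equation}

\subsection{Vanishing of the Gaussian parameter.}\label{gauss}
Apply (\ref{gram}) with $\beta=1$ and $h(x)=\exp(-\max(x-\varepsilon,0))$, and let $\varepsilon\to0$. The integrand is dominated by $e^{-\gamma}$, and the functions $e^{-x}h$ stay in $\cG_2$ and tend to $e^{-2x}$. By Proposition~\ref{conv},
$$
\int e^{-\gamma-\sum x_i}\,d\mubar^{(s)}=c\,\det G(e^{-2x})=\int e^{-2\gamma}\,d\mubar^{(s)},
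$$
where the second equality is (\ref{gram}) with $\beta=2$ and $h=1$. The integrals are finite and $\sum x_i\le\gamma$. Hence $\gamma=\sum x_i$ almost everywhere.

\subsection{Identification of the decomposing measure.}
For $0<\varepsilon<1$, let $\cF_\varepsilon$ be the set of Borel functions $g\colon E\to[0,1]$ equal to $1$ on $(0,\varepsilon]$ and to $0$ on $[1/\varepsilon,\infty)$. We claim that
\begin{equation}\label{gram0}
\int\Psi_g\,d\mubar^{(s)}=c\,\det G(g),\qquad g\in\cF_\varepsilon.
\end{equation}
All functions $e^{-\beta x}g$ with $0\le\beta\le1$ and $g\in\cF_\varepsilon$ lie in a single $\cG_C$. For continuous $g$, take $h=g$ in (\ref{gram}) and let $\beta\to0$, using monotone convergence and Proposition~\ref{conv}.

Next, (\ref{gram0}) is preserved under pointwise limits of sequences in $\cF_\varepsilon$. On the right this is Proposition~\ref{conv}. On the left, only finitely many $x_i$ exceed $\varepsilon$, so the integrands converge. They are dominated by the integrable function $\Psi_{g_0}$, where $g_0\in\cF_{\varepsilon/2}$ is continuous and equal to $1$ on $(0,1/\varepsilon]$. Repeated pointwise limits of continuous functions yield all Borel functions, so the claim follows.

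Now let $\BB=\conf_*\mubar^{(s)}$. We check the conditions of Subsection~\ref{defs}. Condition (a) holds because $x_i\to0$. For $A=(0,R)\cup B$, the functional $\Psi_{\chi_A}$ is the indicator of $\Conf(E;A)$. Thus (\ref{gram0}) and Proposition~\ref{conv} give
$$
\BB(\Conf(E;A))=c\,\det G(\chi_A)\in(0,\infty).
$$
For $h$ as in (\ref{dpp}), the function $h\chi_A$ lies in some $\cF_\varepsilon$. By (\ref{gram0}) and Proposition~\ref{proj},
$$
\frac1{\BB(\Conf(E;A))}\int_{\Conf(E;A)}\Psi_h\,d\BB=\frac{\det G(h\chi_A)}{\det G(\chi_A)}=\int\Psi_h\,d\PP_{\Pi^A}.
$$
This is condition (b), so $\BB=\BB^{(s)}$.

It remains to show that almost every configuration is infinite. Take $A=(0,R)$, $S=[\varepsilon,R]$ and $h=1-\chi_S/2$ in (\ref{dpp}). Writing $\#X$ for the number of particles of $X$, we obtain
$$
\int2^{-\#X}\,d\PP_{\Pi^A}\le\det\bigl(1-\tfrac12\chi_S\Pi^A\chi_S\bigr)\le\exp\bigl(-\tfrac12\tr\chi_S\Pi^A\chi_S\bigr).
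$$
As $\varepsilon\to0$, the trace tends to the rank of $\Pi^A$, which is infinite. Since $R$ is arbitrary, all $x_i$ are positive $\mubar^{(s)}$-almost everywhere. Together with Subsection~\ref{gauss}, this gives $\mubar^{(s)}(\Omega_P\setminus\Omega_P^0)=0$, and Theorem~\ref{main} is proved. \qed

\medskip
{\bf Remark.} The proof also gives the distribution of the largest particle: for every $R>0$,
$$
\mubar^{(s)}\{x_1<R\}=c\,\det\left(\int_0^Re_ke_l\,dx\right)_{k,l\ge0}.
$$

\begin{thebibliography}{99}

\bibitem{A} T. Assiotis, Ergodic decomposition for inverse Wishart measures on infinite positive-definite matrices, SIGMA 15 (2019), 067.

\bibitem{BO} A. Borodin, G. Olshanski, Infinite random matrices and ergodic measures, Comm. Math. Phys. 223 (2001), 87--123.

\bibitem{B0} A. I. Bufetov, Infinite determinantal measures, Electron. Res. Announc. Math. Sci. 20 (2013); arXiv:1207.6793.

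\bibitem{Berg} A. I. Bufetov, Ergodic decomposition for measures quasi-invariant under Borel actions of inductively compact groups, Sb. Math. 205 (2014); arXiv:1105.0664.

\bibitem{Bfin} A. I. Bufetov, Finiteness of ergodic unitarily invariant measures on spaces of infinite matrices, Ann. Inst. Fourier 64 (2014); arXiv:1108.2737.

\bibitem{B1} A. I. Bufetov, Infinite determinantal measures and the ergodic decomposition of infinite Pickrell measures. I, Izv. Math. 79 (2015), 1111--1156; arXiv:1312.3161.

\bibitem{B2} A. I. Bufetov, Infinite determinantal measures and the ergodic decomposition of infinite Pickrell measures. II, Izv. Math. 80 (2016); arXiv:1610.04639.

\bibitem{B3} A. I. Bufetov, Infinite determinantal measures and the ergodic decomposition of infinite Pickrell measures. III, Izv. Math. 80 (2016), 1035--1056; arXiv:1610.04646.

\bibitem{Bpalm} A. I. Bufetov, A Palm hierarchy for determinantal point processes with the confluent hypergeometric kernel, St. Petersburg Math. J. 35 (2024), 769--785; arXiv:2401.00518.

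\bibitem{BQ} A. I. Bufetov, Y. Qiu, The explicit formulae for scaling limits in the ergodic decomposition of infinite Pickrell measures, Ark. Mat. 54 (2016), 403--435.

\bibitem{OV} G. Olshanski, A. Vershik, Ergodic unitarily invariant measures on the space of infinite Hermitian matrices, Amer. Math. Soc. Transl. Ser. 2, 175 (1996), 137--175.

\bibitem{P1} D. Pickrell, Measures on infinite-dimensional Grassmann manifolds, J. Funct. Anal. 70 (1987), 323--356.

\bibitem{P2} D. Pickrell, Mackey analysis of infinite classical motion groups, Pacific J. Math. 150 (1991), 139--166.

\bibitem{Q} Y. Qiu, Infinite random matrices and ergodic decomposition of finite and infinite Hua--Pickrell measures, Adv. Math. 308 (2017); arXiv:1410.1167.

\bibitem{Ra} M. Rabaoui, Asymptotic harmonic analysis on the space of square complex matrices, J. Lie Theory 18 (2008), 645--670.

\bibitem{R} V. Romanovski, Sur quelques classes nouvelles de polyn\^omes orthogonaux, C. R. Acad. Sci. Paris 188 (1929), 1023--1025.

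\bibitem{S} A. Soshnikov, Determinantal random point fields, Russian Math. Surveys 55 (2000), 923--975.

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., 1975.

\bibitem{TW1} C. A. Tracy, H. Widom, Level spacing distributions and the Bessel kernel, Comm. Math. Phys. 161 (1994), 289--309.

\bibitem{TW2} C. A. Tracy, H. Widom, Correlation functions, cluster functions, and spacing distributions for random matrices, J. Stat. Phys. 92 (1998), 809--835.

\bibitem{W} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
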